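\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\IZ}{\mathbb Z}\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}\newcommand{\IP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}\newcommand{\la}{\lambda}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Fi}{F_{\rm inst}}

\title{Integrality of Type II/F-theory Disc Invariants\\ with Several Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the disc invariants tabulated by Alim, Hecht, Jockers, Mayr, Mertens and Soroush for eight compact Calabi--Yau threefolds with two and three moduli are integers in every degree. The method is an explicit Frobenius recursion for truncated GKZ series. It gives integrality at all odd primes for a class of half-integral superpotentials on toric hypersurfaces with any number of moduli, and in the examples it also settles the primes that divide the order of the brane monodromy. For the remaining vacua on the two-parameter octic, where integrality was seen to fail, we show that the denominator in degree $r$ divides $3^{\,r-1+\ord_3 r!}$ and that this bound is sharp.
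\end{abstract}

\section{Introduction}

Open-string mirror symmetry turns the tension of a domain wall between $B$-type branes into a generating function for holomorphic discs. Its most stringent test is arithmetic. Once multi-covers are removed, the coefficients should count BPS states and hence be integers \cite{OV,AV}. On compact Calabi--Yau threefolds the tensions are normal functions and solve inhomogeneous Picard--Fuchs equations \cite{W06,MW}. In ref.~\cite{A}, Alim, Hecht, Jockers, Mayr, Mertens and Soroush obtained them from relative periods for eight hypersurfaces with two or three moduli, one of which had been treated in ref.~\cite{W09}. They found integers in low degrees. For three vacua on the octic in $\IP_{1,1,2,2,2}$ they found growing powers of $3$ in the denominators, and left this as an open problem.

The $p$-adic approach to such questions goes back to ref.~\cite{KSV}. Schwarz and Vologodsky applied it to discs, for primes $p>3$ at which the family has smooth reduction and its cohomology is generated by the holomorphic form \cite{SV}. Schwarz, Vologodsky and Walcher proved the multi-cover congruences for normal functions over number fields, with statements given for one modulus and with finitely many primes excluded \cite{SVW}. These results do not decide whether a given invariant is an integer. The excluded primes matter, as the octic shows.

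In this note we obtain the following results.
\begin{itemize}
\item[(I)] For every reflexive polytope and half-integral shift satisfying the combinatorial conditions (A)--(C) of sect.~\ref{s:gamma}, the disc invariants are $p$-integral at \emph{every odd prime}. The dimension and the number of moduli are arbitrary.
\item[(II)] For all eight hypersurfaces of ref.~\cite{A}, each superpotential tabulated there has \emph{integer invariants in all degrees}. For the ten half-integral superpotentials the invariants are even.
\item[(III)] For the three remaining vacua on the octic, $3^{\,r-1+\ord_3r!}\,n_{r,\la}\in\IZ$, where $r$ is the degree in $(q_1/q_2)^{1/3}$ and $\la$ the degree in $q_2$. This power of $3$ is the exact denominator when $\la=0$ and $3\nmid r$.
\end{itemize}
These are statements about the $B$ model series. Their identification with brane superpotentials is taken from ref.~\cite{A}, and we do not address the counting of discs in the $A$ model.

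The superpotentials are Gamma series cut off along a hyperplane, and the cut produces the inhomogeneous terms. The main observation is that the Frobenius recursion does not see the cut modulo $p^2$, which is the precision that the multi-cover formula requires. Several tools are borrowed. The criterion of sect.~\ref{s:crit} adapts an argument of Beukers and Vlasenko for closed-string invariants with one modulus \cite{BV,BV3}. Building Frobenius structures from the $p$-adic Gamma function is Dwork's idea \cite{Dw}; see ref.~\cite{BPS} for a recent toric version. Integrality of the mirror map, studied with Landau-type inequalities in refs.~\cite{KR,De,AS}, is an auxiliary step that we rederive in the form needed.

In sect.~2 we set up the Frobenius recursion and prove (I). Sect.~3 treats the examples, including the primes $2$ and $3$, and proves (II) and (III). Sect.~4 contains our conclusions. The estimates for the $p$-adic Gamma function are derived in app.~A.

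\section{Truncated GKZ series, Frobenius map and superpotentials}

\subsection{Gamma series and disc invariants}\label{s:gamma}

Let $\Delta$ be a reflexive polytope and $v_1,\dots,v_N$ its non-zero lattice points that are not interior to a facet. The $B$ model manifold is the hypersurface $\sum_ia_iX^{v_i}=1$. For $n\in\IR^N$ put $Vn=\sum n_iv_i$ and $|n|=\sum n_i$. The charge lattice is $L=\IZ^N\cap\ker V$, with basis $l^a$. We write $z^x=\prod a_i^{x_i}$ for $x\in L_\IQ$, $z_a=z^{l^a}$, $\theta_a=z_a\partial_{z_a}$ and $\vartheta_i=a_i\partial_{a_i}$.

Each facet has an equation $\varphi=1$ with $\varphi$ an integral linear form. If the negative entries of $n$ belong to points on this facet, then
\begin{equation}\label{facet}
|n|-\varphi(Vn)=\sum_i\bigl(1-\varphi(v_i)\bigr)n_i\ \ge\ 0 .
\end{equation}

For $x\in\IQ$ let $\langle x\rangle\in(0,1]$ be congruent to $x$ modulo $1$. For $k\ge0$ define the rational functions of $\ep$
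\begin{equation}
[x;\ep]=\frac{\Gamma(1+x+\ep)}{\Gamma(\langle x\rangle+\ep)},\qquad
c_k(n;\ep)=\frac{[\,k+|n|;\,|\ep|\,]}{\prod_i[n_i;\ep_i]} .
\end{equation}
An omitted $\ep$ is zero. With $\ep=\sum\ep^al^a$, the fundamental period $\omega$ and the mirror map $q_a=e^{t_a}$ are given by
\begin{equation}\label{periods}
\sum_n c_0(n;\ep)\,z^{n+\ep}=\omega\Bigl(1+\sum_a\ep^at_a\Bigr)+O(\ep^2),
\end{equation}
summed over the $n\in L$ with at most one negative entry.

We consider shifts $\rho\in\frac12L$ subject to three conditions.
\begin{itemize}
\item[(A)] Two charges are equal: $x_1=x_2$ on $L$. The non-integral entries of $\rho$ are those in $S=\{1,2\}\sqcup S'$, where $S'$ has two or three elements.
\item[(B)] The $v_i$ with $i\in S'$ lie on one face of codimension at least two. The vectors of $L_\IR$ that have at most one negative entry, or negative entries only in $S'$, generate a pointed cone $K$.
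\item[(C)] The fractional parts satisfy $\sum_i\{x_i\}\ge2$ for all $x\in L_\IR$ with $\{x_1\}\ge\frac12$.
\end{itemize}
The equal charges define the family of divisors $X^{v_1}+\hat zX^{v_2}=0$. The associated series is
\begin{equation}\label{tau}
\tau=\sum_{n\in\rho+L}c_0(n)\,z^n\qquad\text{with } n_1>0,\quad n_i\ge0\ \ (i\notin S),
\end{equation}
and its $A$ model expansion is
\begin{equation}\label{MC}
F=\frac\tau\omega=\sum_{d\in\rho+L}N_d\sum_{k\ \rm odd}\frac{q^{kd}}{k^2}.
\end{equation}
In the notation of ref.~\cite{A}, $\tau=\pi^2B_{\{l\}}(z;\rho)$ and the on-shell superpotential is $\pm\frac18B_{\{l\}}(z;\rho)$. The invariants listed there are $n_d=\mp\frac12N_d$. Result (I) is the statement
\begin{equation}\label{I}
\text{(A), (B), (C)}\quad\Longrightarrow\quad N_d\in\IZ[\tfrac12]\ \text{ for all } d .
\end{equation}

If $f_d$ is the coefficient of $q^d$ in $F$, then $N_d=\sum_k\mu(k)k^{-2}f_{d/k}$ by M\"obius inversion. Hence the $N_d$ are $p$-integral for an odd prime $p$ once
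\begin{equation}
\Xi=F(q)-p^{-2}F(q^p)
\end{equation}
has $p$-integral coefficients. If all multiplicities $k$ occur in the multi-cover formula, as in sect.~\ref{s:K3}, the same holds for every $p$.

\subsection{A Frobenius criterion}\label{s:crit}

Fix a prime $p$, a pointed rational cone $K\subset L_\IR$, and a linear degree that is positive on $K\setminus0$. Let $\cO$ be the ring of series $\sum f_xz^x$ with $f_x\in\IZ_p$ and exponents $x\in K\cap L_\IQ$ of bounded denominator. For a face $K_0$ of $K$, a bar denotes the part of a series with exponents in $K_0$, and
$$R=\{f\in\cO:\ f\equiv\bar f \bmod p\}.$$
Unless stated otherwise $K_0=K$, so that $R=\cO$. Let $\sigma$ be the substitution $z^x\to z^{px}$, $\log z\to p\log z$. It is an automorphism of $R$. We use the Dieudonn\'e--Dwork lemma \cite{Ro,KR}: if $f$ has exponents in $K\cap L\setminus0$ and $f-f^\sigma/p\in\cO$, then $e^f\in\cO$.

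Consider the extended period vector $\Pi=(\omega,\omega t_a,\omega F)$ with $F=\cQ(t)+\Fi$. Here $\cQ$ is a quadratic form, possibly zero, and $\Fi$ has non-zero, $p$-integral exponents. Put $D_a=\partial/\partial t_a$. For any vector $Y=(Y_0,Y_a,Y_*)$ define
\begin{gather*}
\ell_a(Y)=Y_a-t_aY_0,\qquad \ell_*(Y)=Y_*-FY_0-\sum_a\ell_a(Y)D_aF,\\
\Phi Y=(Y_0^\sigma,\ p^{-1}Y_a^\sigma,\ p^{-2}Y_*^\sigma).
\end{gather*}
Let $\cM_1$ be the $R$-span of $\Pi$ and the $\theta_b\Pi$. The chain rule gives $\ell_a(\Pi)=0$, $\ell_*(\cM_1)=0$ and
\begin{equation}\label{chain}
\ell_a(\theta_b\Pi)=\omega\,\theta_bt_a,\qquad
\ell_*(\theta_b\theta_c\Pi)=\omega\sum_{a,a'}(\theta_bt_a)(\theta_ct_{a'})\,D_aD_{a'}F .
\end{equation}
The failure of $\Phi$ to fix $\Pi$ is measured by
$$
\delta_a=t_a-\frac{t_a^\sigma}p,\qquad
E=F-\frac{F^\sigma}{p^2}-\sum_a\delta_a\frac{(D_aF)^\sigma}p,\qquad
E_a=D_aF-\frac{(D_aF)^\sigma}p .
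$$

Let $\cM$ be an $R$-module of vectors that contains $\Pi$ and its first and second derivatives. Assume that for all $Y\in\cM$ the series $Y_0,\ell_a(Y),\ell_*(Y)$ are free of logarithms, and that their terms up to a fixed degree $h_0>0$ belong to $R$. The criterion has two parts.
\begin{itemize}
\item[(a)] If $\cM\subset\Phi(R\,\Pi+p\cM)$, then all $Y_0$, $\ell_a(Y)$ and $\delta_a$ lie in $R$. The components $Y_*$ may be omitted in this part.
\item[(b)] If $\cM\subset\Phi(R\,\Pi+p\cM_1+p^2\cM)$, then also all $\ell_*(Y)$, $E$, $E_a$ and $D_aD_bF$ lie in $R$.
\end{itemize}
To prove this, substitute $Y=\Phi Y'$ in the definitions. One finds $Y_0=(Y_0')^\sigma$ and
\begin{align}
\ell_a(Y)+\delta_aY_0&=p^{-1}\ell_a(Y')^\sigma,\label{rec1}\\
\ell_*(Y)+EY_0+\sum_aE_a\ell_a(Y)&=p^{-2}\ell_*(Y')^\sigma.\label{rec2}
\end{align}
We induct on the degree, passing from $h$ to $ph$. This gives $Y_0\in R$ at once. Suppose that $\ell_a(\cM)$ lies in $R$ up to degree $h$. Under (a), the right side of \eqref{rec1} then does so up to degree $ph$. Taking $Y=\Pi$ gives the same for $\delta_a$, and then it follows for every $\ell_a(Y)$. In particular the matrix $\theta_bt_a$ is invertible over $R$. For (b) argue in the same way with \eqref{rec2}: $Y=\Pi$ gives $E$, $Y=\theta_b\Pi$ gives $E_a$, and general $Y$ gives $\ell_*(Y)$. Finally \eqref{chain} gives $D_aD_bF$.

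Under (a), both $\delta_a$ and $(\delta_a-\bar\delta_a)/p$ lie in $\cO$. By the Dieudonn\'e--Dwork lemma,
\begin{equation}\label{mirror}
q_a/z_a\in\cO,\qquad (q_a/\bar q_a)^{1/p}\in\cO .
\end{equation}
Thus a series with $p$-integral exponents is integral in $z$ if and only if it is integral in $q$. Under (b), all higher derivatives of $F$ lie in $R$ as well. Taylor expansion of $F(pt)=F(t^\sigma+p\delta)$ gives
\begin{equation}\label{taylor}
\Xi=E-\sum_{j\ge2}\frac{p^{j-2}}{j!}\sum_{a_1,\dots,a_j}\delta_{a_1}\cdots\delta_{a_j}\,(D_{a_1}\cdots D_{a_j}F)^\sigma .
\end{equation}
Since $\ord_pj!\le(j-1)/(p-1)$, we conclude that $\Xi\in R$ for odd $p$, and $2\,\Xi\in R$ for $p=2$.

\subsection{The Frobenius recursion for truncated series}\label{s:rec}

Let $p$ be odd. Let $\cT$ be the ring of power series in $n$ over $\IZ_p$ whose coefficients tend to zero, $\Lin\subset\cT$ the linear forms, and $\cP$ the subring $\IZ_p+p\,\Lin+p^2\cT$. For $b\in\{0,\dots,p-1\}^N$ we show in app.~A that
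\begin{equation}\label{gam}
c_k(b+pn;p\ep)=p^{k'-s}\,G_{k,b}(n+\ep)\,c_{k'}(n;\ep),\qquad k'=\Bigl\lfloor\frac{k+|b|}p\Bigr\rfloor,\qquad G_{k,b}\in\cP .
\end{equation}
For $n\in\IZ^N$ this holds with $s=0$, up to a factor $1+O(\ep^3)$. For $n\in\rho+\IZ^N$ it holds at $\ep=0$ with $s=2$ and the \emph{same} function $G_{k,b}$.

Let $\beta\in[0,1)^N\cap(L_\IQ+\IZ^N)$, $k=\lfloor|\beta|\rfloor$ and $P\in\cT$. We define a vector $\Pi_\beta[P]$ from the sum
\begin{equation}\label{Pibeta}
\sum_{n+\beta\in L_\IQ}P(n+\ep)\,c_k(n;\ep)\,z^{n+\beta+\ep}.
\end{equation}
The components $Y_0,Y_a$ are the coefficients of $1,\ep^a$ in the sum over $n\in\IZ^N$ with at most one negative entry. The component $Y_*$ is the sum at $\ep=0$ over $n\in\rho+\IZ^N$ with $n_1+\beta_1\ge0$ and $n_i\ge0$ for $i\notin S$. In particular $\Pi_0[1]=\Pi$. Let $\cM$ be the $\cO$-span of all $\Pi_\beta[P]$.

All exponents $x=n+\beta$ lie in $K$. They satisfy $|x|\ge0$ by \eqref{facet}, so the numerators have no poles. If the degree of $x$ is small enough, then $|x|$ and all $x_i$ lie in $(-\frac12,\frac12)$. This forces $n_i\in\{-1,-\frac12,0\}$ and $k+|n|\in\{-\frac12,0\}$, and $c_k(n;\ep)$ equals $1$ or $\ep_i$. Hence $\cM$ satisfies the assumption in low degree.

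Now sort the terms of \eqref{Pibeta} by the residue $b$ of $n$ modulo $p$. Writing $n=b+pn'$ and $\beta'=(\beta+b)/p$, we have $n+\beta=p(n'+\beta')$ and $\lfloor|\beta'|\rfloor=k'$. An integral entry of $n$ is negative exactly when that of $n'$ is. The ranges of summation therefore match, and \eqref{gam} gives the exact recursion
\begin{equation}\label{frob}
\Pi_\beta[P]=\Phi\Bigl(\sum_bp^{k'}\,\Pi_{\beta'}[P_b]\Bigr),\qquad P_b(n)=P(b+pn)\,G_{k,b}(n)\in\cP ,
\end{equation}
summed over the $b$ with $\beta'\in L_\IQ+\IZ^N$. The terms with $k'\ge2$ lie in $p^2\cM$. To verify (b) it remains to show
\begin{equation}\label{low}
\Pi_\beta[P]=z^\beta\,\Pi_0[P]\ \text{ with }\beta\in K\quad\text{if } k=0,\qquad\quad
\Pi_\beta[1]\in\cM_1\quad\text{if } k=1 .
\end{equation}
In both cases (C) gives $\beta_1<\frac12$. The cut $n_1+\beta_1\ge0$ is then the cut $n_1>0$ of \eqref{tau}. This is why no boundary terms arise.

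The vector $w=V\beta$ is a lattice point in the interior of $(k+1)\Delta$, so $w\in k\Delta$ by reflexivity. For $k=0$ we get $w=0$, which proves the first half of \eqref{low}. For $k=1$ write $\Pi_\beta[1]=a^\beta Z_w$, where $Z_w$ is formed as in \eqref{Pibeta} from $\sum_{Vn=-w}c_1(n;\ep)a^{n+\ep}$, with the cut $n_1>0$. By (A) there is a linear form $\xi$ with $\xi(v_1)=1$, $\xi(v_2)=-1$ and $\xi(v_i)=0$ otherwise. We have $\xi(w)=0$, so $w\ne v_1,v_2$. With $e_i$ the unit vectors, the identities
\begin{equation}\label{contig}
c_1(n;\ep)=(1+|n+\ep|)\,c_0(n;\ep),\qquad c_1(n-e_i;\ep)=(n_i+\ep_i)\,c_0(n;\ep)
\end{equation}
give $Z_0=(1+\sum\vartheta_i)\Pi$ and $Z_{v_j}=a_j^{-1}\vartheta_j\Pi$ for $j>2$. Terms that leave the range of summation under $n\to n-e_j$ vanish to the order considered.

There remain the points $w$ interior to a facet $\varphi=1$. For these we use the root relations of the extended GKZ system \cite{HLY}, and check that they survive the cut. Every other facet has $\varphi'(w)\le0$. Hence $w+v_i\in\Delta$ whenever $\varphi(v_i)\ne1$. This cannot happen for $i=1,2$, because $v_1$ and $v_2$ are the only points of $\Delta$ with $\xi=\pm1$. Moreover, the negative entries of each $n$ in $Z_w$ belong to a face of codimension at least two, and so to a facet $\varphi'\neq\varphi$. Then \eqref{facet} gives $|n|\ge0$, and $c_0(n;\ep)$ has no pole. Since $\sum_i(1-\varphi(v_i))(n_i+\ep_i)=1+|n+\ep|$, eq.~\eqref{contig} yields
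$$Z_w=\sum_{i>2}\bigl(1-\varphi(v_i)\bigr)\,a_i\,Z_{w+v_i}.$$
Iterate this relation, stopping at $0$ or at a point $v_j$. After $m$ steps the unreduced part of $a^\beta Z_w$ has exponents with $|x|\ge m$, so the process converges. The monomials multiplying $\Pi$ and $\vartheta_j\Pi$ have exponents in $L_\IQ\cap(\beta+\IZ^N)$ with at most one negative entry, and these lie in $K$. This proves \eqref{low}. The criterion gives $\Xi\in\cO$, and \eqref{I} follows.

\subsection{Reduction of the prime two to a face}\label{s:two}

As only odd $k$ occur in \eqref{MC}, at $p=2$ we need the coefficients of $F$ themselves to be integral. The difficulty is the square root $q^\rho$ of the mirror map.

Drop the components $Y_*$ and replace $\cT$ by the locally analytic, $1$-Lipschitz functions $\IZ_2^N\to\IZ_2$. Their first derivatives are integral. By app.~A, $G_{k,b}$ has Lipschitz constant $\frac12$. So \eqref{frob} holds with $P_b=P_b(0)+2P_b'$, where $P'_b$ is again in this class.

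Take the face $K_0=\{x_1=0\}$. Let $\cM'$ be the sum of $2\cM$ and the $R$-span of the $\Pi_\beta[P]$ with $\beta_1=0$. For $\beta_1=0$ the exponents of small degree lie in $K_0$. In \eqref{frob}, the terms with $b_1=0$ then have $\beta_1'=0$. Those with $b_1=1$ have $\beta'_1=\frac12$, hence $k'\ge2$ by (C), and lie in $4\cM\subset2\cM'$. Together with the first half of \eqref{low}, this shows that $\cM'$ satisfies (a). By \eqref{mirror}, $q_a/z_a$ and $(q/\bar q)^\rho$ are units of $\cO$. Combining this with \eqref{I}, we obtain
\begin{equation}\label{two}
(z/\bar q)^\rho\,\tau\in4\cO\ \text{ at } p=2\qquad\Longrightarrow\qquad N_d\in4\IZ\ \text{ for all } d .
\end{equation}
Only the mirror map $\bar q$ on the face enters, and in the examples it is explicit.

\section{Examples}

Six of the eight manifolds fall under sect.~\ref{s:gamma}. They are listed in Tab.~\ref{tab}, with the points numbered as in ref.~\cite{A}. Each polytope is a simplex with vertices $v_1,\dots,v_5$. The points of $S'$ lie on a face with at most three vertices, and the entries show that $K$ lies in the orthant $d_a\ge0$. So (A) and (B) hold. We must check (C) and the hypothesis of \eqref{two}.

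\begin{table}[ht]\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|l}
&entries $n_i$ of $\sum d_al^a$&pair&$\rho:\ S'$\\\hline
$\IP_{1,2,2,3,4}[12]$&$d_2-d_1,\,d_1,\,d_1,\,d_2,\,2d_1,\,3d_1-2d_2$&2,3&$(\frac12,0):1,6$\quad$(\frac12,\frac12):4,6$\\
$\IP_{1,2,2,2,7}[14]$&$d_2-3d_1,\,d_1,\,d_1,\,d_1,\,d_2,\,7d_1-2d_2$&3,4&$(\frac12,0):1,2,6$\quad$(\frac12,\frac12):2,5,6$\\
$\IP_{1,1,1,6,9}[18]$&$d_2,\,d_2,\,d_2,\,2d_1,\,3d_1,\,d_1-3d_2$&1,2&$(0,\frac12):3,6$\quad$(\frac12,\frac12):3,5$\\
$\IP_{1,1,1,3,3}[9]$&$d_2,\,d_2,\,d_2,\,d_1,\,d_1,\,d_1-3d_2$&1,2&$(0,\frac12):3,6$\quad$(\frac12,\frac12):3,4,5$\\
$\IP_{1,2,3,3,9}[18]$&$d_2-d_1,\,d_3,\,d_1,\,d_1,\,3d_1,\,n_6,\,n_7$&3,4&$(\frac12,0,0):1,5$\\
$\IP_{1,2,3,3,3}[12]$&$d_2-d_1,\,d_3,\,d_1,\,d_1,\,d_1,\,n_6,\,n_7$&3,4&$(\frac12,0,0):1,5$
\end{tabular}
\caption{The half-integral superpotentials. ``Pair'' gives the two equal charges of (A). In the last two rows $n_6=2d_1-2d_2+d_3$ and $n_7=d_2-2d_3$.}\label{tab}
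\end{table}

For (C), let $y\ge\frac12$ be the fractional part of the repeated entry and $\Sigma$ the sum of all fractional parts. If a signed sum of some entries equals $x$, their fractional parts add up to at least the distance $\|x\|$ from $x$ to $\IZ$.

For \eqref{two}, note that $\ord_2[x]=-x-\frac12$ for half-integral $x$. It follows that
\begin{equation}\label{easy}
c_0(n)\in4\IZ_2\quad\text{if}\quad
\begin{cases}\#S=4\ \text{ and }\ \sum_{i\in S}n_i\ge0,\ \text{ or}\\
\#S=5\ \text{ and }\ n_i=0\text{ for all } i\notin S.\end{cases}
\end{equation}
In the first case we used that $|n|!/\prod_{i\notin S}n_i!$ is an integer. In sects.~\ref{s:31}--\ref{s:33}, squares and units refer to $\cO$ at $p=2$.

\subsection{Degree 12 and 14 hypersurfaces in $\IP_{1,2,2,3,4}$ and $\IP_{1,2,2,2,7}$}\label{s:31}

In degree 12 we have $\Sigma\ge2y+(2y-1)+(1-y)=3y$ and $\Sigma\equiv6y$ modulo $1$. If $\Sigma<2$, then $y<\frac23$ and $\Sigma\le6y-2<3y$, a contradiction. In degree 14, $n_5-n_1=3d_1$ gives $\Sigma\ge3y+\|3y\|\ge2$. So (C) holds.

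At fixed $d_1$, the three entries that vary are $j$, $j+\nu$ and $M-\nu-2j$, with $j=0,1,\dots$. Here $M=2d_1$ or $4d_1$ is a positive integer, and $\nu=\pm d_1$ or $\pm3d_1$ is half-integral. The term $j=0$ satisfies \eqref{easy}. Put $z_2=u/(1+u)^2$. By a classical quadratic transformation, the sum over $j$ divided by its first term is
\begin{equation}\label{quad}
\sum_j\frac{(\nu-M)_{2j}}{j!\,(1+\nu)_j}z_2^j=(1+u)^{\nu-M}\sum_{j=0}^M\binom Mj\frac{(\nu-M)_j}{(1+\nu)_j}(-u)^j .
\end{equation}
The quotients of Pochhammer symbols on the right are $2$-adic units. Hence $\tau\in4\sqrt{1+u}\;\cO$.

The case $M=0$ of \eqref{quad}, to first order in $\nu$, evaluates \eqref{periods} on the face $d_1=0$:
\begin{equation}\label{A1}
\bar q_a=z_a(1+u)^{-l^a_6}.
\end{equation}
Since $l_6^1$ is odd and $l_6^2=-2$, the factor $(z/\bar q)^\rho$ is $\sqrt{1+u}$ times a unit. The two square roots combine, and \eqref{two} applies. For instance, in degree 14 with $d_1=\frac12$ and $\nu=-\frac32$, the polynomial in \eqref{quad} is $1-14u-35u^2$. Its coefficients form the first row of the corresponding table in ref.~\cite{A}.

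\subsection{Degree 18 and 9 hypersurfaces in $\IP_{1,1,1,6,9}$ and $\IP_{1,1,1,3,3}$}

Here $3d_2$ equals $n_5-n_4-n_6$ and $n_4-n_6$, respectively. So $\Sigma\ge3y+\|3y\|\ge2$, and (C) holds.

Let $(\alpha,C)=(\frac16,432)$ and $(\frac13,27)$ in the two cases. On the face $d_2=0$, the series \eqref{periods} in the direction $(0,\ep)$ is $z_2^\ep\,{}_2F_1(\alpha,1-\alpha;1-3\ep;Cz_1)$. In the direction $(3\ep,\ep)$ it is $(z_1^3z_2)^\ep$ times
\begin{equation}\label{euler}
{}_2F_1(\alpha+3\ep,1-\alpha+3\ep;1+3\ep;Cz_1)=(1-Cz_1)^{-3\ep}\,{}_2F_1(\alpha,1-\alpha;1+3\ep;Cz_1),
\end{equation}
by Euler's transformation. Adding the two first derivatives gives $\bar q_1^3\bar q_2^2=z_1^3z_2^2(1-Cz_1)^{-3}$. Thus
$$\bar q_1=\frac{z_1}{(1-Cz_1)H},\qquad \bar q_2=z_2H^{3/2}$$
for a series $H$. The classical inversion formulae \cite{BBG} are $z_1(1-432z_1)=1/j(\bar q_1)$ and $z_1/(1-27z_1)=\eta(\bar q_1^3)^{12}/\eta(\bar q_1)^{12}$. They give
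$$
H=\frac{\prod_m(1-\bar q_1^m)^{24}}{E_4(\bar q_1)^3(1-432z_1)^2}\qquad\text{and}\qquad
H=\prod_m\Bigl(\frac{1-\bar q_1^{3m}}{1-\bar q_1^m}\Bigr)^{12}.
$$
A series $1+8f$, with $f$ integral and without constant term, is a fourth power. So $H$ is a fourth power in both cases, and so is $1-432z_1$.

For the three shifts with $\#S=4$, it follows that $(z/\bar q)^\rho$ is a unit. Every term of $\tau$ satisfies \eqref{easy}, so \eqref{two} applies. For $\rho=(\frac12,\frac12)$ in degree 9, $(z/\bar q)^\rho$ is $\sqrt{1-27z_1}$ times a unit. At fixed $d_2$ the first term, $d_1=3d_2$, satisfies \eqref{easy}. The sum over $d_1$ divided by this term is \eqref{euler} with $\ep=d_2$. The coefficients $27^j(\frac13)_j(\frac23)_j/(j!\,(1+3d_2)_j)$ on the right are $2$-integral. Again the square roots combine, and \eqref{two} applies.

\subsection{Degree 18 and 12 hypersurfaces in $\IP_{1,2,3,3,9}$ and $\IP_{1,2,3,3,3}$}\label{s:33}

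Since $n_1+n_2+n_6+n_7=d_1$, we have $\Sigma\ge3y+\{n_5\}\ge2$, which is (C). Every term of $\tau$ satisfies \eqref{easy}.

On the face $d_1=0$, the corrections to the mirror map come only from terms with $n_6<0$ or $n_7<0$. These two entries vanish for the vector $3l^1+4l^2+2l^3$. Hence $\bar q_1^3\bar q_2^4\bar q_3^2=z_1^3z_2^4z_3^2$, and $\bar q_1/z_1$ is a square. So \eqref{two} applies. This completes the proof of (II) for the ten superpotentials of Tab.~\ref{tab}.

\subsection{Degree 8 and 12 hypersurfaces in $\IP_{1,1,2,2,2}$ and $\IP_{1,1,2,2,6}$}\label{s:K3}

The superpotentials of these K3 fibrations contain double logarithms and cube roots, and we apply sect.~\ref{s:crit} directly. Let $\kappa=4$ in degree 8 and $\kappa=6$ in degree 12. The charge vectors have entries
$$(d_2,\ d_2,\ d_1,\ d_1,\ (\kappa-3)d_1,\ d_1-2d_2).$$
We now regard $c_0$ and the elements of $\cT$ as functions of $d=(d_1,d_2)$. The steps $d_1\to d_1+1$ and $d_2\to d_2+1$ multiply $c_0$ by
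\begin{equation}\label{steps}
\frac{A(d_1)}{(d_1+1)^2(d_1-2d_2+1)}\qquad\text{and}\qquad\frac{(d_1-2d_2)(d_1-2d_2-1)}{(d_2+1)^2},
\end{equation}
where $A(d)=8(4d+1)(2d+1)(4d+3)$ for $\kappa=4$ and $A(d)=24(6d+1)(2d+1)(6d+5)$ for $\kappa=6$.

\subsubsection*{\it The superpotentials as Gamma series}

Put $\la=d_1+d_2$, $K=\{d_1\ge0,\ \la\ge0\}$ and $L'=\{d:\ 3d_1,\la\in\IZ\}$. With $\cQ(t)=\frac12(t_1^2+t_1t_2+t_2^2)$, define
$$
\tau_0=\cQ(\partial_\ep)\sum_{d\in K\cap L}c_0(d;\ep)z^{d+\ep}\Big|_{\ep=0},\qquad
\tau_1=\sum_{d\in K\cap L'\setminus L}c_0(d)z^d .
$$
If $d\notin L$ or $d_2<0$, the reflection formula shows that the coefficient of $z^d$ is
\begin{equation}\label{coef}
\gamma(d)=\binom{\kappa d_1}{3d_1}\frac{(3d_1)!}{(3d_1-2\la)!}\prod_{j=0}^\la\frac1{(d_1-j)^2}.
\end{equation}
The bulk operators are
$$\cL_1=\theta_1^2(\theta_1-2\theta_2)-z_1A(\theta_1),\qquad
\cL_2=\theta_2^2-z_2(\theta_1-2\theta_2)(\theta_1-2\theta_2-1).$$
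By \eqref{steps}, only the terms with $\la=0$ survive their action. On $\tau_0$ and $\tau_1$ one finds $\cL_1=3\theta_1\cL_2$ and, with $x=(z_1/z_2)^{1/3}$,
$$\cL_2(\tau_0+\tau_1)=\sum_{r\ge0}\binom{\kappa r/3}rx^r ,$$
where $\tau_0$ contributes the terms with $3\mid r$.

For $\kappa=6$ this sum is $(1-4x)^{-1/2}$. For $\kappa=4$, Lagrange inversion shows that it is $-3/(1+4\tilde\alpha_1)$ and that its part with $3\mid r$ is $1/(1+4\tilde\alpha_0)$. Here $\tilde\alpha_0=-x^3+\dots$ and $\tilde\alpha_1=-1+x+\dots$ are roots of $\tilde\alpha(1+\tilde\alpha)^3+x^3=0$. Comparing with the inhomogeneous terms of refs.~\cite{A,W09}, we find that up to sign and bulk periods
\begin{equation}\label{WK3}
(2\pi i)^2W=\begin{cases}
\frac13(\tau_0+\tau_1)&\text{degree 12},\\
\tau_0&\text{degree 8, vacuum }\alpha_0,\\
-\frac13(\tau_0+\tau_1)&\text{degree 8, vacuum }\alpha_1.
\end{cases}
\end{equation}
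The other vacua follow by multiplying $x$ by a cube root of unity. The tables in ref.~\cite{A} cover the first two lines. They fix the bulk period by adding the multiple of $t_1t_2+\dots$ that makes the result Weyl invariant, and this gives our $\cQ$. With $Q=(q_1/q_2)^{1/3}$, the invariants are defined by writing the instanton part of $(2\pi i)^2W/\omega$ as $\sum n_{r,\la}\,{\rm Li}_2(Q^rq_2^\la)$.

\subsubsection*{\it Frobenius recursion}

Let $\Pi$ have last component $\tau_0$ or $\tau_0+\tau_1$; for $p=3$ we allow only $\tau_0$. Eq.~\eqref{gam} holds on $L'\setminus L$ with $s=2$ for every $p\ne3$, see app.~A. For $b\in\{0,\dots,p-1\}^2$ it gives
$$c_0(b+pd;p\ep)=p^{-s}\,G(d+\ep)\,U_b(d+\ep)\,c_0(d;\ep),\qquad G=G_{0,0}.$$
Here $U_b$ is the product of the factors \eqref{steps} from $pd$ to $b+pd$, with the steps in $d_1$ taken first. Their denominators are units, so $U_b$ is a power series in $pd$ over $\IZ_p$. For $P\in\cT$ we obtain
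\begin{equation}\label{frobK3}
P(\theta)\Pi=\sum_bz^b\,\Phi\bigl(P_b(\theta)\Pi\bigr)+(0,0,J[P]),\qquad P_b=P(b+pd)\,G\,U_b .
\end{equation}

The boundary term $J[P]=\sum P(m)\gamma(m)z^m$ collects the $m=b+pd\in K$ with $d\notin K$. If $\la(d)\ge0>d_1$, then $m_1-2m_2<0$ and the term vanishes. Otherwise $\la(d)=-1$ and $\la(m)=b_1+b_2-p$. The factors $m_1-j$ in \eqref{coef} are then congruent to integers between $p-b_2$ and $b_1$, and so are units. In particular $m_2<0$ if $m$ is integral, so \eqref{coef} applies and only the last component is affected. Hence $J[P]\in\cO$.

Let $\cM$ be spanned by the $P(\theta)\Pi$ and $(0,0,1)$. The assumption in low degree concerns only the constant terms $P(0)$, $\partial_aP(0)$ and $\cQ(\partial)P(0)$, which are integral. For odd $p$ we have $P_b\in\cP$, so (b) holds. All invariants of \eqref{WK3} are therefore $p$-integral for $p\ge5$, and those of $\tau_0$ are also $3$-integral.

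\subsubsection*{\it The prime two}

Modulo $2$, the six entries of a charge vector and their sum are $d_2,d_2,d_1,d_1,d_1,d_1,0$. The non-zero forms occur in pairs, so \eqref{G2} gives $G\in(-1)^{d_2}(1+4\cT)$. We remove the sign by using $-z_2$ as variable, that is, by multiplying $c_0(d;\ep)$ by $(-1)^{d_2}$, with parity taken in $\IZ_2$. Then $P_b\in\cP$.

If $b_1=1$, then $U_b$ is divisible by $8$. The boundary terms have $\la=0$ and $m_1$ odd, so $\binom{\kappa m_1}{3m_1}=\frac\kappa3\binom{\kappa m_1-1}{3m_1-1}$ is even. Take $K_0=\{d_1=0\}$, and let $\cM$ be the sum of $(0,0,2\cO)$ and the $R$-span of the $P(\theta)\Pi$. Then \eqref{frobK3} verifies (b), and we get $2\,\Xi\in R$ and $D_2^2\Fi\in R$.

On the face, $\bar\omega=1$ and $\cL_2\bar F=1$. In the coordinates \eqref{A1} one has
$$\cL_2=D_2^2+\frac u{1-u}\,(2D_1D_2-D_1^2),$$
so $\cL_2\cQ=1$ as well. Hence $\Fi$ vanishes on the face, and so does $\Xi$. By the definition of $R$, it follows that $\Xi\in\cO$ and $D_2^2\Fi\in2\cO$. In the original variables, the first statement says that
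$$\sum_df_d\bigl(q^d-\tfrac14(-1)^{d_2}q^{2d}\bigr)$$
is $2$-integral. The second says that $f_d$ is even for odd $d_2$, so the sign can be dropped. All invariants of \eqref{WK3} are thus $2$-integral. This proves (II) for the vacuum $\alpha_0$ of the octic.

\subsubsection*{\it The prime three in degree 12}

The factor $\frac13$ in \eqref{WK3} requires a cancellation between $\tau_0$ and $\tau_1$. Let $F=\tau_0/\omega$ and $F_1=\tau_1/\omega$. We compute $\Xi$ for $F$ modulo $3$; the sign $\equiv$ now refers to this modulus.

Let $\cI\subset\cT$ be the ideal $(3,\la)$, and $\cP'$ the ring $\IZ_3+3(\Lin\cap\cI)+9\cI$. We claim that
\begin{equation}\label{Pprime}
P\in\IZ_3+\cI\quad\Longrightarrow\quad P_b\in\cP' .
\end{equation}
By app.~A, $G\in1+9\cT$. On $\la=0$ it equals $\Gamma_3(18d_1)/\Gamma_3(9d_1)^2$. This is the function \eqref{G} for $N=2$ at $(3d_1,3d_1)$, and so is $1$ modulo $27$. Hence $G\in\cP'$. For $b=0$ it is clear that $P(3d)\in\cP'$. For $b\ne0$, $P(b+3d)U_b$ is a power series in $3d$ multiplied by $3$ if $b_1>0$, and by $3(d_1-2d_2)$ if $b_1=0$. Both kinds of product lie in $\cP'$, which proves \eqref{Pprime}. The same factors of $3$ give $\omega\equiv\omega^\sigma$, so $\omega\equiv1$.

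Boundary terms have $\la=0$ or $1$, and those with $\la=1$ contain the factor $3m_1$. By Lucas' congruence,
\begin{equation}\label{J}
J[1]\equiv\sum_{3\nmid r}\binom{2r}rx^{3r},\qquad J[P]\equiv0\ \text{ for } P\in\cI .
\end{equation}

Let $\mathcal N$ be the set of vectors $P(\theta)\Pi$ with $P\in\cI$. On $\mathcal N$ we have $Y_0\equiv0$, and the constant terms of $\ell_1-\ell_2$ and $\ell_*$ vanish modulo $3$. Insert \eqref{frobK3} and \eqref{Pprime} into \eqref{rec1} and \eqref{rec2}. For $Y=P(\theta)\Pi$ with $P\in\IZ_3+\cI$, there are $Y_b',Y_b''\in\mathcal N$ such that
\begin{align*}
(\ell_1-\ell_2)(Y)+(\delta_1-\delta_2)Y_0&=\sum_bz^b\,(\ell_1-\ell_2)(Y_b')^\sigma,\\
\ell_*(Y)+EY_0+\sum_aE_a\ell_a(Y)&=J[P]+\sum_bz^b\,\ell_*(Y_b'')^\sigma .
\end{align*}
Induction on the degree in the first line gives $\ell_1\equiv\ell_2$ on $\mathcal N$. Taking $P=1$ then gives $\delta_1\equiv\delta_2$. On $\mathcal N$, the left side of the second line is now congruent to $\ell_*(Y)+(E_1+E_2)\ell_1(Y)$. At each step of a second induction, $P=\la$ gives $E_1+E_2\equiv0$, and then $\ell_*\equiv0$ on $\mathcal N$. Finally $P=1$ gives $E\equiv J[1]$.

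By \eqref{chain}, the choice $P=\la d_c$ yields $(D_1+D_2)D_aF\equiv0$. Since $\delta_1\equiv\delta_2$, each inner sum in \eqref{taylor} is congruent to $\delta_1^j((D_1+D_2)^jF)^\sigma\equiv0$. Therefore
$$\Xi\equiv J[1].$$

The congruence $\delta_1\equiv\delta_2$ also shows that $Q/x\in\cO$, by the Dieudonn\'e--Dwork lemma. So integrality in $(x,z_2)$ is the same as integrality in $(Q,q_2)$. For $d\notin L$, \eqref{coef} is divisible by $9^{\la+1}$. Thus $F_1/9$ is integral and congruent to $\sum_{3\nmid r}\binom{2r}rx^r$. Comparison with \eqref{J} gives
$$\tfrac19F_1(q^3)\equiv\bigl(\tfrac19F_1\bigr)^3\equiv J[1].$$
It follows that
$$(F+F_1)(q)-\tfrac19(F+F_1)(q^3)=\Xi+F_1(q)-\tfrac19F_1(q^3)\equiv0 .$$
The invariants of $\frac13(\tau_0+\tau_1)$ are therefore $3$-integral. This completes the proof of (II).

\subsubsection*{\it Denominators in degree 8}

For $\kappa=4$ the binomial coefficient in \eqref{coef} has a fractional upper entry. Put $\chi(r)=r+\ord_3r!$. For $3\nmid r=3d_1$ we have $\ord_3\binom{4r/3}r=-\chi(r)$. Hence $\ord_3\gamma(d)\ge2-\chi(r)$, with equality for $\la=0$.

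Since $\chi(r+r')\ge\chi(r)+\chi(r')$, the series whose coefficient of $Q^rq_2^\la$ has order at least $-\chi(r)$ form a ring $\mathcal A$. By \eqref{mirror} and \eqref{A1},
$$x=Q\,(1+q_2)\,(1+Q^3q_2\,f)^{1/3}\qquad\text{with } f\in\IZ_3[[q_1,q_2]].$$
As $\ord_3\binom{1/3}j=-\chi(j)$, we get $x/Q\in\mathcal A$, and so $\tau_1/\omega\in9\mathcal A$. M\"obius inversion preserves this bound, because $\chi(r)-\chi(r/3)=r>2$ for positive multiples $r$ of $3$. The part $-\frac13\tau_0$ has invariants in $\frac13\IZ$, and these occur only for positive multiples of $3$. We have already shown integrality at all other primes. Hence, for the vacuum $\alpha_1$,
\begin{equation}
3^{\,r-1+\ord_3r!}\;n_{r,\la}\in\IZ\qquad(r\ge1).
\end{equation}

On the face $\la=0$ one has $\omega=1$ and $Q=x$. For $3\nmid r$ this gives
$$n_{r,0}=-\frac3{r^2}\sum_{j\mid r}\mu(r/j)\binom{4j/3}j,\qquad n_{1,0}=-4,\quad n_{2,0}=-\tfrac23,\quad n_{4,0}=-\tfrac{80}{81}.$$
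The term $j=r$ has strictly the smallest order, so $\ord_3n_{r,0}=1-\chi(r)$. This proves (III).

Ref.~\cite{A} suggested that $Z^rn_{r,\la}$ is integral for some small power $Z$ of $3$. We see that $Z=9$ works in all degrees, while $Z=3$ fails at $r=7$. The coefficients of $Q^r$ in the superpotential themselves have exponentially growing powers of $3$ in their denominators. No multi-cover formula whose weights have polynomially growing denominators can therefore restore integrality in these coordinates.

\section{Conclusions and outlook}

We have shown that the integrality observed in ref.~\cite{A} holds in all degrees and at all primes, and we have bounded sharply the denominators in the case where it fails. At odd primes the argument for half-integral shifts uses only reflexivity and conditions (A)--(C), which can be checked from the charge vectors. It needs no model of the brane in characteristic $p$. In particular it applies to $\IP_{1,1,1,3,3}[9]$, for which ref.~\cite{A} gave no explicit curve.

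Two questions remain. For a general polytope we have reduced the prime two to the hypothesis of \eqref{two}, but we have verified that hypothesis only in the examples. It would be good to know whether it follows from (A)--(C). It would also be interesting to find an $A$ model meaning for the denominators on the octic. In the $B$ model they are already present in the expansion of the root $\tilde\alpha_1$ that fixes the position of the brane.

\appendix
\section{The $p$-adic Gamma function}

Morita's function $\Gamma_p:\IZ_p\to\IZ_p^\times$ is locally analytic, with $\Gamma_p(0)=1$. The ratio $\Gamma_p(x+1)/\Gamma_p(x)$ is $-x$ for units $x$ and $-1$ otherwise, and $\Gamma_p(x)\Gamma_p(1-x)=\pm1$ \cite{Ro}. Put $g(x)=-\Gamma_p(1+x)$.

Let $x=b+py$ with $0\le b<p$ and $y$ rational and $p$-integral. Separating the factors divisible by $p$ gives
$$
[x;p\ep]=(-1)^{\lceil x\rceil}\,p^{\lceil y\rceil}\,[y;\ep]\;\frac{g(x+p\ep)}{g(\langle x\rangle-1+p\ep)} .
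$$
Apply this to each factor of $c_k$. The number $s=\sum\lceil n_i\rceil-\lceil|n|\rceil$ is $0$ for integral $n$. It is $2$ for the shifts in (A) and for those of sect.~\ref{s:K3}. We obtain \eqref{gam} with
$$G_{k,b}(n)=(-1)^k\,\frac{g(k+|b|+p|n|)}{\prod_ig(b_i+pn_i)},$$
up to the factor coming from the $g(\langle x\rangle-1+p\ep)$. For half-integral shifts this factor is $\Gamma_p(\frac12)^4=1$. For the shifts by thirds it is $(\Gamma_p(\frac13)\Gamma_p(\frac23))^2=1$. For integral $n$ it is $1/G(\ep)$, where
\begin{equation}\label{G}
G(n)=G_{0,0}(n)=\frac{\Gamma_p(p|n|)}{\prod_i\Gamma_p(pn_i)} .
\end{equation}
By the reflection formula $\log\Gamma_p$ is odd near zero. The linear terms cancel in \eqref{G}, so $G(\ep)=1+O(\ep^3)$.

The ratio $G_{k,b}/G$ is a product of factors $\pm(j+p\cdot\text{linear form})^{\pm1}$ with $p\nmid j$. It therefore suffices to estimate $G$. For integers $x\ge0$,
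$$\Gamma_p(px)=\bigl((-1)^p(p-1)!\bigr)^x\prod_{m=0}^{x-1}\prod_{r=1}^{p-1}\Bigl(1+\frac{pm}r\Bigr).$$
The first factor cancels in $G$. The logarithm of the double product is
$$
\Lambda(x)=\sum_{j\ge1}\frac{(-1)^{j-1}p^j}j\,H_j\,S_j(x),\qquad H_j=\sum_{r=1}^{p-1}r^{-j},\qquad S_j(x)=\sum_{m=0}^{x-1}m^j .
$$
By the von Staudt--Clausen theorem, the coefficients of the $j$-th term have order at least $j-1-\ord_p(j(j+1))$. For $j\ge4$ this is at least $2$ if $p$ is odd, and at least $1$ if $p=2$. The remaining polynomials are
$$S_1=\tfrac12x(x-1),\qquad S_2=\tfrac13x^3-\tfrac12x^2+\tfrac16x,\qquad S_3=\tfrac14x^2(x-1)^2 .$$

Let $p$ be odd. The terms $j=1,3$ are divisible by $p^2$, since $p\mid H_1$. In $\Lambda(|n|)-\sum\Lambda(n_i)$ so is the term $j=2$, because the linear parts cancel and $|n|^3-\sum n_i^3$ is divisible by $3$. Hence $G\in1+p^2\cT$ and $G_{k,b}\in\cP$.

Let $p=2$. The terms $j=1,2$ add up to $-\frac23x^3+2x^2-\frac43x$, and the term $j=3$ is even. So $\Lambda\in2\cT$, and its values lie in $4\IZ_2$. Since $1+2m=(-1)^m\exp\log(1+2m)$, we find
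\begin{equation}\label{G2}
G(n)=(-1)^{\sum_{i<j}n_in_j}\exp\Bigl(\Lambda(|n|)-\sum_i\Lambda(n_i)\Bigr).
\end{equation}
The sign depends only on $n$ modulo $2$, so $G$ and $G_{k,b}$ have Lipschitz constant $\frac12$. Finally, substituting an integral linear form into $\Lambda$ gives a series that modulo $4$ depends only on that form modulo $2$. If the non-zero forms modulo $2$ occur in pairs, the exponential in \eqref{G2} thus lies in $1+4\cT$, as used in sect.~\ref{s:K3}.

\end{document}
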